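\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\one}{\mathbf 1}

\title{The Critical Window of Correlation Detection\\ in the Sampled Gaussian Wigner Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test whether two unlabeled Gaussian Wigner graphs on $n$ vertices are independent or have edge correlation $\rho$, given a random induced subgraph on $s$ vertices of each. Huang and Yang found the required sample size up to constant factors. We describe the asymptotics of the optimal testing error for all $s$ and $\rho$. If the expected overlap $s^2/n$ diverges, the transition occurs at $s^2\sim 4n\log n/\log(1/(1-\rho^2))$ and has a Gaussian profile of explicit width. Its center is given by an entropy formula for $s\le n^{5/8-\epsilon}$, and we prove that the exponent $5/8$ is sharp. If the overlap is bounded, the limit is a Poisson tail, except at critical correlations, where it involves an explicit infinitely divisible law. The case $s=n$ gives the critical window around the threshold of Wu, Xu and Yu.
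\end{abstract}

\section{Introduction}

Two networks that describe the same population are usually correlated, but this is hard to see once the vertex labels are removed. Testing for such correlation is a first step in de-anonymizing social networks and in comparing biological ones. Often only part of each network is available. Huang and Yang \cite{HY25} introduced the following model for this situation.

\begin{problem}
Let $\mathbf G_1,\mathbf G_2$ be complete graphs on $n$ vertices with standard normal edge weights. Under $\mathcal H_0$ all weights are independent. Under $\mathcal H_1$ there is a uniformly random bijection $\pi^*$ between the vertex sets, and the weights of $e$ and $\pi^*(e)$ form a normal pair with correlation $\rho\in(0,1)$, independently over the edges $e$. Let $G_1,G_2$ be the subgraphs induced on independent uniform sets of $s\le n$ vertices. Test $\mathcal H_0$ against $\mathcal H_1$ from $(G_1,G_2)$.
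\end{problem}

Let $\cQ$ and $\cP$ be the laws of $(G_1,G_2)$ under $\mathcal H_0$ and $\mathcal H_1$. The least possible sum of Type I and Type II errors is $1-\TV(\cP,\cQ)$. The main theorem of \cite{HY25} gives constants $\underline C<\overline C$ such that $\TV(\cP,\cQ)\le0.1$ when $s^2$ is below $\underline C\big(\frac{n\log n}{\log(1/(1-\rho^2))}\vee n\big)$, and $\TV(\cP,\cQ)\ge0.9$ when $s^2$ is above the same expression with $\overline C$. We study the limit of $\TV(\cP,\cQ)$ itself.

\subsection{Main Results}

Both $s$ and $\rho$ may depend on $n$, and limits are taken as $n\to\infty$. Put
\[
\gamma=\frac sn,\qquad \lambda=\frac{s^2}{n},\qquad I=\frac12\log\frac1{1-\rho^2}.
\]
Let $K$ be the number of vertices of $G_1$ whose partner under $\pi^*$ lies in $G_2$. It is hypergeometric, with mean $\lambda$ and variance $\varsigma^2=\lambda(1-\gamma)^2\frac n{n-1}$. Our first result gives the threshold to leading order.

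\begin{theorem}[Sharp threshold]\label{thm:first}
Let $\kappa=1+2\log n/I$. For every fixed $\epsilon\in(0,1)$, uniformly in $s$ and $\rho$,
\[
\PP[K\ge(1+\epsilon)\kappa]-o(1)\le\TV(\cP,\cQ)\le\PP[K\ge(1-\epsilon)\kappa]+o(1).
\]
In particular, if $I=o(\log n)$, then $\TV(\cP,\cQ)\to1$ when $s^2\ge\frac{(4+\epsilon)n\log n}{\log(1/(1-\rho^2))}$, and $\TV(\cP,\cQ)\to0$ when $s^2\le\frac{(4-\epsilon)n\log n}{\log(1/(1-\rho^2))}$.
\end{theorem}

The next two theorems are our main results. They describe the transition itself. Define
\[
h(\gamma)=\frac{2(1-\gamma)}{\gamma}\log\frac1{1-\gamma}-1,\qquad
I_0=\frac{2(\log n+h(\gamma))}{\lambda-1},\qquad
w=\sqrt{\frac1\lambda\Big((1-\gamma)^2+\frac2{\log n}\Big)},
\]
where $h(1)=-1$ and $|h|\le1$. At $I=I_0$, the information in $\binom\lambda2$ correlated edges balances the entropy of the hidden correspondence. Define also $\beta\in[0,1]$ and $\alpha\in[\frac18,\frac12]$ by
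\[
n^\beta=1\vee\frac{(n-s)^2}{n},\qquad \alpha=\frac{(2-\beta)^2}{8}.
\]
Thus $\alpha\to1/8$ if $s\le n/2$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Diverging overlap]\label{thm:window}
Suppose $\lambda\to\infty$. Let $I_c=I_c(n,s)$ be the infimum of the values of $I$ for which $\TV(\cP,\cQ)\ge1/2$.
\begin{enumerate}
\item[(i)] Uniformly in $\rho\in(0,1)$,
\[
\TV(\cP,\cQ)=\Phi\Big(\frac{I-I_c}{w\,I_c}\Big)+o(1).
\]
\item[(ii)] For every fixed $\epsilon>0$, we have $-o(w)\le1-I_c/I_0\le n^{-\alpha+\epsilon}+o(w)$. If $n-s\ge\sqrt n$, then also $1-I_c/I_0\ge n^{-\alpha-\epsilon}-o(w)$.
\end{enumerate}
\end{theorem}

Comparing $n^{-\alpha}$ with $w$ shows that $I_c$ can be replaced by $I_0$ in (i) when $s\le n^{5/8-\epsilon}$, and cannot be when $n^{5/8+\epsilon}\le s\le n-n^{1/2+\epsilon}$. In the latter range the center is characterized by the fixed-point equation \eqref{eq:center}, for which we have no closed-form solution.

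\begin{corollary}\label{cor}
Fix $x\in\mathbb R$ and $\epsilon>0$. Then $\TV(\cP,\cQ)\to\Phi(x)$ in each of the following cases.
\begin{enumerate}
\item[(a)] The quantity $\kappa'=1+\frac{4\log(en)}{\log(1/(1-\rho^2))}$ satisfies $\kappa'\to\infty$ and $\kappa'\le n^{1/4-\epsilon}$, and
\[
s=\sqrt{n\kappa'}+\big(x/2+o(1)\big)\sqrt n .
\]
\item[(b)] $s=n$ and $n\rho^2=r_n+4x\sqrt{2\log n/n}$, where $r_n=2nI_c(n,n)=4\log n-4+O(n^{-1/2+\epsilon})$.
\end{enumerate}
\end{corollary}

Part (a) covers every fixed $\rho$. It gives the sample size needed for any prescribed error probability, up to $o(\sqrt n)$.

For bounded overlap, let $t_j=\binom j2I-j\log n$. Let $\Xi_N$ denote half the difference of two independent $\chi^2_N$ variables.

\begin{theorem}[Bounded overlap]\label{thm:bounded}
Suppose $\lambda\to\lambda_0\in(0,\infty)$. Let $K_0$ be Poisson with mean $\lambda_0$, and fix $k\ge2$.
\begin{enumerate}
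\item[(i)] If $t_{k-1}\to-\infty$ and $t_k\to\infty$, then $\TV(\cP,\cQ)\to\PP[K_0\ge k]$. If $t_j\to-\infty$ for every $j\ge1$, then $\TV(\cP,\cQ)\to0$.
\item[(ii)] If $t_k\to t\in\mathbb R$, then $\TV(\cP,\cQ)\to\E\big(\PP[K_0\ge k]-\Pi\big)_+$, where $\Pi\ge0$ has Laplace transform
\[
\E e^{-u\Pi}=\exp\Big(-\PP[K_0=k]\;\E\frac{1-e^{-uW}}{W}\Big),\qquad
W=(1+\one\{k=2\})\exp\big(t-\lambda_0+\Xi_{\binom k2}\big).
\]
\end{enumerate}
\end{theorem}

If $\lambda\to0$, then $\TV(\cP,\cQ)\le\PP[K\ge1]\to0$. Every sequence of parameters has a subsequence covered by this observation or by Theorem~\ref{thm:window} or~\ref{thm:bounded}. The theorems and the corollary are proved in Appendix~\ref{app:thm}.

\begin{remark}
The last clause of \cite[Theorem 1]{HY25} states that $\TV(\cP,\cQ)=o(1)$ whenever $s^2\le\underline Cn\log n/\log(1/(1-\rho^2))$. This clause needs a restriction such as $I=o(\log n)$. For $1-\rho^2=n^{-5}$ and any $\lambda_0>0$, Theorem~\ref{thm:bounded} gives the positive limit $\PP[K_0\ge2]$.
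\end{remark}

\subsection{Related Work}

\paragraph{Correlation detection.}
For $s=n$, Wu, Xu and Yu \cite{WXY23} proved that $\TV(\cP,\cQ)\to1$ if $\rho^2\ge4\log n/(n-1)$ and $\TV(\cP,\cQ)\to0$ if $\rho^2\le(4-\epsilon)\log n/n$. Ameen and Hajek \cite{AH25} extended this to several graphs. For sampled Erd\H os--R\'enyi graphs, Huang and Yang \cite{HY26} recently found the leading constant of the threshold, using a general conditional second moment principle. In one of their regimes the threshold is $s^2\sim2n\log n/I$, with $I$ the mutual information of an edge pair. The constant in Theorem~\ref{thm:first} is the Gaussian counterpart, and their method may well yield it too. These results concern the leading order. We know of no earlier result on the critical window in the Gaussian model, even for $s=n$.

\paragraph{Graph matching.}
The recovery threshold for $s=n$ was found in \cite{Gan22,WXY22}. For partially correlated graphs it is known up to constants \cite{HSY24}. Polynomial rates for the number of misaligned vertices, similar in form to $n^{-\alpha}$, appear in the work of Dai, Cullina and Kiyavash \cite{DCK23} on database alignment.

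\paragraph{Critical windows and methods.}
Narang, Perkins and Wee \cite{NPW26} obtained a Gaussian error profile for detecting a planted star. Truncating the second moment on all subsets of the planted structure goes back to \cite{BI13,ACV14} and was adapted to graph correlation in \cite{WXY23}. The decomposition into paths and cycles and the core set are taken from \cite{HSY24,HY25}. Including the weight of the planted cluster in the truncation follows an idea from random constraint satisfaction \cite{CZ12}. Proposition~\ref{prop:annulus} uses fractional moments in the manner of Gallager \cite{Gal65}, and Theorem~\ref{thm:bounded} uses the size-bias description of infinitely divisible laws \cite{AGK19}.

\subsection{Contributions and Outlines}

Inside the critical window, the true correspondence alone does not decide the test: the correspondences close to it add a term that can exceed the width of the window. We show that this term is deterministic on the scale of the window, and we find its polynomial order. We also show that distant correspondences contribute to the truncated second moment as if they were independent.

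Sections~\ref{sec:pos} and~\ref{sec:imp} state the possibility and impossibility results, and Section~\ref{sec:future} lists open questions. The proofs are in the appendices. Constants denoted by $C$ may depend on parameters declared fixed. We write $(s)_k$ for the falling factorial.

\section{Possibility Results}\label{sec:pos}

Let $X_e$ and $Y_e$ be the edge weights of $G_1$ and $G_2$. A \emph{matching} is a bijection from a subset of $V(G_1)$ to a subset of $V(G_2)$, which we identify with its set of pairs. Let $\cS_k$ be the set of matchings of size $k$, and let $M_k=|\cS_k|=(s)_k^2/k!$. The bijection $\pi^*$ restricts to a matching $\sigma^*$ of size $K$, which is uniform on $\cS_k$ given $K=k$.

Write $\cP_\sigma$ and $\E_\sigma$ for the law and expectation given $\sigma^*=\sigma$. Then $L_\sigma=d\cP_\sigma/d\cQ$ is the product of $\ell(X_e,Y_{\sigma(e)})$ over the edges $e$ inside the domain of $\sigma$, where
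\begin{equation}\label{eq:ell}
\log\ell(a,b)=I+\frac{2\rho ab-\rho^2(a^2+b^2)}{2(1-\rho^2)}=I+\frac{b^2}2-\frac{(b-\rho a)^2}{2(1-\rho^2)}.
\end{equation}
With $p_k=\PP[K=k]$ and $\bar L_k=M_k^{-1}\sum_{\sigma\in\cS_k}L_\sigma$, the likelihood ratio is $L=\sum_kp_k\bar L_k$. Put
\[
H_\sigma=\log L_\sigma,\qquad \hat H_\sigma=\frac{H_\sigma-\binom k2I}{\rho\sqrt{\binom k2}}\quad(\sigma\in\cS_k).
\]

\begin{lemma}\label{lem:H}
Let $H$ be the sum of $\log\ell$ over $N$ independent normal pairs with correlation $\rho$. Then $H$ has the law of $NI+\rho\,\Xi_N$, with mean $NI$ and variance $N\rho^2$. If $v\ge NI$ and $0\le x\le2v$, then $\PP[H-NI\ge x]$ and $\PP[H-NI\le-x]$ are at most $e^{-x^2/(4v)}$.
\end{lemma}

Near the threshold $I$ is of order $\log n/\lambda$. We therefore speak of \emph{strong correlation} when $\lambda\le\log^{3/2}n$, and of \emph{weak correlation} otherwise.

\subsection{Detection by the Maximal Likelihood Statistic}

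Let $\cT_1=\max_\tau L_\tau/M_{|\tau|}$, where $\tau$ ranges over all matchings. Since $\E_\cQ\cT_1\le s+1$, the test that rejects when $\cT_1\ge n^2$ has vanishing Type I error.

\begin{proposition}\label{prop:max}
Suppose $\lambda\to\infty$, $\lambda\le\log^{3/2}n$ and $k\sim\lambda$. If $(k-1)I/2\ge(1+\eta/\sqrt k)\log n$ for a fixed $\eta>0$, then $\cP_\sigma(\cT_1\ge n^2)\to1$ for $\sigma\in\cS_k$.
\end{proposition}

\subsection{Detection by a Weighted Likelihood Statistic}\label{sec:weighted}

Fix $R\ge2$ and $\epsilon\in(0,1/100)$. Call $k$ \emph{typical} if $|k-\lambda|\le R\varsigma$. By Chebyshev's inequality, $K$ is typical with probability at least $1-R^{-2}$. In particular the integer $k_0$ nearest to $\lambda$ is typical. Our standing assumption for weak correlation is
\begin{equation}\tag{W}
\lambda>\log^{3/2}n,\qquad k\text{ is typical},\qquad \sigma\in\cS_k,\qquad I\sim I_0.
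\end{equation}
It implies $k\sim\lambda$, $kI\sim2\log n$, $k\rho^2\sim4\log n$ and $\rho\to0$. The mean number of unmatched vertices in each sample is $\bar m=s-\lambda=\varsigma\sqrt{n-1}$, so also $s-k=(1+o(1))\bar m$. Statements under (W) hold for every sequence of typical $k$, and hence uniformly in typical $k$.

Define
\[
z=\frac{M_{k_0-1}}{M_{k_0}}=\frac{k_0}{(s-k_0+1)^2}\in[n^{-2},n],\qquad
\cT_2=\frac1{M_{k_0}}\sum_\tau z^{|\tau|-k_0}L_\tau ,
\]
where the sum is over matchings of all sizes.

\begin{lemma}\label{lem:count}
Under (W), $M_jz^j\le M_{k_0}z^{k_0}$ for all $j$, and $M_kz^k\ge M_{k_0}z^{k_0}/C$. Moreover $\log M_{k_0}=\binom\lambda2I_0+O(\log n)$.
\end{lemma}

Thus $\E_\cQ\cT_2\le s+1$, and the test that rejects when $\cT_2\ge n^2$ has vanishing Type I error. For the Type II error we keep the matchings close to $\sigma$. Let $D=\lceil\lambda n^{-\alpha+\epsilon}\rceil$ and
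\[
\cB(\sigma)=\{\tau:|\sigma\setminus\tau|\le D,\ |\tau\setminus\sigma|\le D\},\qquad
Z_\sigma=\sum_{\tau\in\cB(\sigma)}z^{|\tau|-|\sigma|}\frac{L_\tau}{L_\sigma},\qquad
F(k,\rho)=\E_\sigma\log Z_\sigma .
\]
The radius $D$ has a simple explanation. The log-likelihood carried by one pair of $\sigma$ is roughly normal with mean $2\log n$ and variance $4\log n$. It pays to drop the pair when this quantity is below $\beta\log n$, which happens with probability about $n^{-\alpha}$.

\begin{proposition}\label{prop:local}
For every $\rho$ we have $0\le F(k,\rho)\le6D\log n$. Under (W):
\begin{enumerate}
\item[(a)] $\mathrm{Var}_\sigma(\log Z_\sigma)\le CD\log^2n$ and $|\rho\,\partial_\rho F(k,\rho)|\le CD\log n$;
\item[(b)] $|F(k,\rho)-F(k_0,\rho)|\le CD\log n/\sqrt\lambda$;
\item[(c)] if $n-s\ge\sqrt n$, then $F(k_0,\rho)\ge2\lambda n^{-\alpha-\epsilon}\log n$ for large $n$.
\end{enumerate}
\end{proposition}

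Note that $\binom\lambda2I_0=\lambda(\log n+h(\gamma))$. By the intermediate value theorem there is $I_*\in[(1-7D/\lambda)I_0,\,I_0]$, with corresponding correlation $\rho_*$, such that
\begin{equation}\label{eq:center}
\binom\lambda2(I_0-I_*)=F(k_0,\rho_*).
\end{equation}
This will be the center of the window. On the scale of the log-likelihood, the width of the window is
\[
\Delta=w\lambda\log n=\sqrt{\lambda(1-\gamma)^2\log^2n+2\lambda\log n}.
\]
Under (W) we have $D\log^2n=o(\Delta^2)$, and in particular $\log n=o(\Delta)$.

\begin{proposition}\label{prop:expand}
Assume (W) with $I=I_*(1+xw)$ and $x$ fixed. Under $\cP_\sigma$,
\begin{equation}\label{eq:expand}
\log\frac{L_\sigma Z_\sigma}{M_k}=x\Delta+(k-\lambda)\log n+\sqrt{2\lambda\log n}\,\hat H_\sigma+o_{\PP}(\Delta).
\end{equation}
Under $\mathcal H_1$, the variable $G=\big((K-\lambda)\log n+\sqrt{2\lambda\log n}\,\hat H_{\sigma^*}\big)/\Delta$ is asymptotically standard normal, and $\cP(\cT_2\ge n^2)\ge\Phi(x)-o(1)$.
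\end{proposition}

\section{Impossibility Results}\label{sec:imp}

Suppose that $\bar L_k\ge\tilde L_k$ and $\E_\cQ|\tilde L_k-q_k|\to0$ uniformly over $k$ in a set $\mathcal K$, for some numbers $q_k\in[0,1]$. Then
\begin{equation}\label{eq:mass}
1-\TV(\cP,\cQ)=\E_\cQ\min(L,1)\ge\sum_{k\in\mathcal K}p_kq_k-o(1).
\end{equation}
We construct $\tilde L_k$ by truncation and compute its second moment.

For $\sigma,\tau\in\cS_k$, consider the partial injection $g=\tau^{-1}\circ\sigma$ of $V(G_1)$. Its \emph{core} is the union of its cycles. Let $\sigma^\circ$ and $\tau^\circ$ be the restrictions of $\sigma$ and $\tau$ to the core. The fixed points of $g$ correspond to the pairs in $\sigma\cap\tau$. The \emph{link graph} has the variables $X_e$ and $Y_e$ as nodes, and one link for each factor $\ell$ of $L_\sigma L_\tau$.

\begin{lemma}\label{lem:links}
\begin{enumerate}
\item[(a)] The components of the link graph are paths and even cycles. The cycles with $2r$ links correspond to the orbits of length $r$ of $g$ on the edges inside the core. Under $\cQ$, the products of $\ell$ over the components are independent. The mean is $1$ for a path and $(1-\rho^{2r})^{-1}$ for a cycle with $2r$ links.
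\item[(b)] Fix $\sigma$, let $\tau$ be uniform on $\cS_k$, and put $\mu=(k/s)^2$. The core has size $t$ with probability at most $\mu^t$. The probability that $g$ has $a$ fixed points and $c$ cycles with lengths in $[2,12]$ is at most $\frac{\mu^a}{a!}\frac{(3\mu)^c}{c!}$.
\end{enumerate}
\end{lemma}

Part (a) and the first bound in (b) are essentially \cite[Lemmas 2 and 3]{HY25}. Integrating out the paths gives, for $b>0$,
\begin{equation}\label{eq:core}
\E_\cQ\big[L_\sigma L_\tau\one\{L_{\sigma^\circ}\le b\}\big]=\E_\cQ\big[L_{\sigma^\circ}L_{\tau^\circ}\one\{L_{\sigma^\circ}\le b\}\big]\le b.
\end{equation}

\subsection{Weak correlation}

We divide the matchings $\tau\in\cS_k$ into three ranges according to $|\sigma\setminus\tau|$. Those with $|\sigma\setminus\tau|\le D$ are counted in $Z_\sigma$. The intermediate range is negligible.

\begin{proposition}\label{prop:annulus}
There is $\delta=\delta(\epsilon)\in(0,1/24]$ such that, under (W), with $\cP_\sigma$-probability $1-o(1)$,
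\[
\sum_{\tau\in\cS_k:\ D<|\sigma\setminus\tau|\le\delta k}L_\tau\le L_\sigma .
\]
\end{proposition}

For the distant range, let $\cF_\sigma$ be the event that $H_A\le(1+\delta/2)\binom{|A|}2I$ for every $A\subseteq\sigma$ with $|A|\ge\delta k$.

\begin{proposition}\label{prop:far}
Fix $\delta\in(0,1/24]$. Under (W), $\cP_\sigma(\cF_\sigma)\to1$ and, uniformly in $y\in\mathbb R$,
\[
\frac1{M_k}\sum_{\tau\in\cS_k:\ |\sigma\setminus\tau|>\delta k}\E_\cQ\big[L_\sigma L_\tau\one_{\cF_\sigma}\one\{\hat H_\sigma\le y,\ \hat H_\tau\le y\}\big]\le\Phi(y)^2+o(1).
\]
\end{proposition}

The factor $\Phi(y)^2$ allows us to truncate on an event whose probability does not tend to one. This is needed when $s$ is close to $n$, where the edge noise rather than $K$ sets the width of the window.

\subsection{Strong correlation}

Here the overlap is small enough for \eqref{eq:core} to suffice.

\begin{proposition}\label{prop:strong}
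We have $\E_\cQ|\bar L_k-1|\to0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda\to\infty$, $\lambda\le\log^{3/2}n$, $k\sim\lambda$, and $(k-1)I/2\le(1-\eta/\sqrt k)\log n$ for a fixed $\eta>0$;
\item[(b)] $\lambda\to\lambda_0\in(0,\infty)$, $k\ge1$ is fixed, and $t_k\to-\infty$.
\end{enumerate}
\end{proposition}

\section{Future Directions and Discussions}\label{sec:future}

We have described the transition of the optimal error in every regime. The following questions remain open.
\begin{itemize}
\item \emph{The center for large samples.} For $s>n^{5/8}$, can \eqref{eq:center} be solved to accuracy $o(w)$? For $n-s<\sqrt n$, our bounds place $I_c$ within $n^{o(1)}$ window widths of $I_0$, but do not decide whether it can be replaced by $I_0$.
\item \emph{Efficient tests.} Both statistics range over all matchings. Our results say nothing about polynomial-time tests.
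\item \emph{Other models.} It is natural to ask for the critical window around the Erd\H os--R\'enyi thresholds of \cite{HY26}.
\end{itemize}

\begin{appendices}

\section{Proof of Theorems}\label{app:thm}

The standard facts (F1)--(F4) are stated in Appendix~\ref{app:aux}.

\subsection{Proof of Theorem~\ref{thm:window} and Corollary~\ref{cor}}

By passing to subsequences we may treat weak and strong correlation separately. For strong correlation put $I_*=I_0$. We show that, for each fixed $x$,
\begin{equation}\label{eq:goal}
I=I_*(1+xw)\quad\Longrightarrow\quad\TV(\cP,\cQ)\to\Phi(x).
\end{equation}

\paragraph{Weak correlation.}
Proposition~\ref{prop:expand} gives the lower bound. For the upper bound, fix $\eta>0$ and take $\delta$ from Proposition~\ref{prop:annulus}. For typical $k$, define $y_k$ by
\[
x\Delta+(k-\lambda)\log n+\sqrt{2\lambda\log n}\,y_k=-\eta\Delta .
\]
For $\sigma\in\cS_k$, let $U_\sigma$ be the sum of $L_\tau$ over $\tau\in\cS_k$ with $|\sigma\setminus\tau|\le\delta k$. Set
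\[
\cE_\sigma=\cF_\sigma\cap\{\hat H_\sigma\le y_k\}\cap\{U_\sigma\le M_k/n\},\qquad
\tilde L_k=\frac1{M_k}\sum_{\sigma\in\cS_k}L_\sigma\one_{\cE_\sigma}.
\]
By Propositions~\ref{prop:expand} and~\ref{prop:annulus}, outside an event of $\cP_\sigma$-probability $o(1)$, the inequality $\hat H_\sigma\le y_k$ implies
\[
U_\sigma\le L_\sigma(Z_\sigma+1)\le2M_ke^{-\eta\Delta/2}\le M_k/n .
\]
Since $\hat H_\sigma$ is asymptotically standard normal, $\E_\cQ\tilde L_k=\cP_\sigma(\cE_\sigma)=\Phi(y_k)+o(1)$.

In $\E_\cQ\tilde L_k^2$, the pairs with $|\sigma\setminus\tau|\le\delta k$ contribute at most $M_k^{-2}\sum_\sigma\E_\cQ[L_\sigma U_\sigma\one_{\cE_\sigma}]\le1/n$. The other pairs contribute at most $\Phi(y_k)^2+o(1)$, by Proposition~\ref{prop:far}. Hence $\E_\cQ|\tilde L_k-\Phi(y_k)|\to0$ uniformly in typical $k$. By \eqref{eq:mass},
\[
1-\TV(\cP,\cQ)\ge\sum_{k\text{ typical}}p_k\Phi(y_k)-o(1)\ge\PP[x+G\le-\eta]-R^{-2}-o(1).
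\]
The value $I_*$ does not depend on $R$ or $\eta$. Letting $n\to\infty$, and then $\eta\to0$ and $R\to\infty$, proves \eqref{eq:goal}.

\paragraph{Strong correlation.}
Here $w\sim\lambda^{-1/2}$ and $1/\log n=o(w)$. By (F1),
\[
\frac{(K-1)I}{2\log n}=1+\frac{x+G'}{\sqrt K},
\]
where $G'$ is a function of $K$ that is asymptotically standard normal. Fix $\eta>0$. Proposition~\ref{prop:max} gives $\TV(\cP,\cQ)\ge\PP[x+G'\ge\eta]-o(1)$. Proposition~\ref{prop:strong}(a) and \eqref{eq:mass} give $1-\TV(\cP,\cQ)\ge\PP[x+G'\le-\eta]-o(1)$. Letting $\eta\to0$ proves \eqref{eq:goal}.

\paragraph{Conclusion.}
The distance $\TV(\cP,\cQ)$ is nondecreasing in $\rho$. Indeed, for $t\in(0,1)$, replace each $Y_e$ by $tY_e+\sqrt{1-t^2}\,Y'_e$ with independent standard normals $Y_e'$. This preserves $\cQ$ and changes $\rho$ to $t\rho$. So the convergence in \eqref{eq:goal} is uniform in $x$, and $I_c=I_*(1+o(w))$. This proves (i).

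For strong correlation, (ii) holds because $n^{-1/8}=o(w)$. For weak correlation,
\[
0\le1-I_*/I_0\le7D/\lambda\le7n^{-\alpha+\epsilon}+7/\lambda,
\]
and $1/\lambda=o(w)$. If $n-s\ge\sqrt n$, then \eqref{eq:center} and Proposition~\ref{prop:local}(c) give $1-I_*/I_0\ge n^{-\alpha-\epsilon}$. Since $\epsilon$ can be taken arbitrarily small, (ii) follows.

In Corollary~\ref{cor}(a) we have $I_c=I_0(1+o(w))$, $w\sim\lambda^{-1/2}$ and $h(\gamma)=1+O(\gamma)=1+o(w)$. Also $\lambda=\kappa'+(x+o(1))\sqrt{\kappa'}$. Therefore $I/I_c=\frac{\lambda-1}{\kappa'-1}(1+o(w))=1+xw+o(w)$. In (b) we have $\alpha=1/2$, $w=\sqrt{2/(n\log n)}$, $I_0=2(\log n-1)/(n-1)$ and $2I=\rho^2(1+O(\rho^2))$, which give the same expansion. \qed

\subsection{Proof of Theorem~\ref{thm:bounded}}

For fixed $j$ we have $p_j\to\PP[K_0=j]$ and $p_j/M_j\sim e^{-\lambda_0}n^{-j}$. The ratio $t_j/j$ is increasing in $j$, with increments $I/2$.

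If $t_j\to-\infty$, then $\bar L_j\to1$ in $L^1(\cQ)$ by Proposition~\ref{prop:strong}(b), and $\bar L_0=1$. If $t_j\to\infty$, then under $\cP_\sigma$ with $|\sigma|=j$ we have $\log\bar L_j\ge H_\sigma-\log M_j=t_j+O_\PP(1)$. For $\eta\in(0,1)$ it follows that
\[
\cQ(\bar L_j\ge\eta)\le\cQ(\bar L_j\ge1/\eta)+\eta^{-1}\cP_\sigma(\bar L_j<1/\eta)\le\eta+o(1),
\]
so $\bar L_j\to0$ in $\cQ$-probability. The terms of $L$ with $j>j_0$ have total $\cQ$-mean $\PP[K>j_0]$, which is small for large $j_0$. Since $\TV(\cP,\cQ)=\E_\cQ(1-L)_+$, part (i) follows.

In case (ii), $I\sim2\log n/(k-1)$. Thus $\rho\to1$, $t_j\to\infty$ for $j>k$, and $t_j\le-(\log n)/C$ for $1\le j<k$. It remains to show that $\Pi_n=p_k\bar L_k$ converges in law to $\Pi$ under $\cQ$. Let $\phi_n(u)=\E_\cQ e^{-u\Pi_n}$ and fix $\sigma\in\cS_k$. By symmetry,
\[
-\phi_n'(u)=\E_\cQ[\Pi_ne^{-u\Pi_n}]=p_k\,\E_\sigma e^{-u\Pi_n}.
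\]
We split $\Pi_n=(p_k/M_k)\sum_{\tau\in\cS_k}L_\tau$ into three parts and study them under $\cP_\sigma$.

\emph{Matchings that share no vertex with $\sigma$.} Their contribution has the same law under $\cP_\sigma$ as under $\cQ$. Under $\cQ$ it differs from $\Pi_n$ by $O(1/s)$ in $L^1$.

\emph{Matchings with the same domain and range as $\sigma$.} Their contribution is independent of the first part. By Lemma~\ref{lem:H}, the term $\tau=\sigma$ converges in law to $\exp(t-\lambda_0+\Xi_{\binom k2})$. If $k=2$, there is one other term, and it is equal to this one. If $k\ge3$, every other $\tau$ has an edge $e$ with $\tau(e)\ne\sigma(e)$. Then $X_e$ and $Y_{\tau(e)}$ are independent, and \eqref{eq:ell} gives
\[
H_\tau-\binom k2I\le O_\PP(1)-\frac{(Y_{\tau(e)}-\rho X_e)^2}{2(1-\rho^2)}\to-\infty
\]
in probability. So this part converges in law to $W$.

\emph{All other matchings.} Those with empty core satisfy $\E_\sigma L_\tau=1$ and form a fraction $O(1/s)$ of $\cS_k$. With probability $1-o(1)$, we have $L_A\le e^{\binom{|A|}2I}\log n$ for all $A\subseteq\sigma$. On this event, by \eqref{eq:core} and Lemma~\ref{lem:links}(b), the matchings with core size $j\in[1,k-1]$ contribute $O(e^{t_j}\log n)=o(1)$ in expectation. So this part tends to $0$ in probability.

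Therefore $-\phi_n'(u)=\PP[K_0=k]\,\E[e^{-uW}]\,\phi_n(u)+o(1)$ for each $u\ge0$, with a bounded error term. Integrating from $\phi_n(0)=1$ shows that $\phi_n$ converges to the stated transform, which is continuous at $0$. Hence $L$ converges in law to $\PP[K_0<k]+\Pi$ under $\cQ$, and (ii) follows. \qed

\subsection{Proof of Theorem~\ref{thm:first}}

It suffices to consider subsequences along which $\lambda$, $\lambda/\kappa$ and every $t_j$ converge in the extended reals. The case $\lambda\to0$ is immediate.

If $\lambda\to\infty$, then $K/\lambda\to1$ in probability and $I/I_c\sim\lambda/(\kappa-1)$. By Theorem~\ref{thm:window}, $\TV(\cP,\cQ)$ tends to $1$ if $\lim\lambda/\kappa>1$, and to $0$ if $\lim\lambda/\kappa<1$. Both bounds follow in these cases, and both are trivial if $\lambda/\kappa\to1$.

Suppose $\lambda\to\lambda_0\in(0,\infty)$. The limit in Theorem~\ref{thm:bounded}(ii) lies between $\PP[K_0>k]$ and $\PP[K_0\ge k]$, by Jensen's inequality and $\E\Pi=\PP[K_0=k]$. Moreover $t_j=\frac{jI}2(j-\kappa)$ and $I\kappa\ge2\log n$. So $t_j\ge\epsilon j\log n$ if $j\ge(1+\epsilon)\kappa$, and $t_j\le-\epsilon j\log n$ if $j\le(1-\epsilon)\kappa$. Both bounds now follow from Theorem~\ref{thm:bounded}.

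The last assertion follows from Chebyshev's inequality, since $\kappa\to\infty$ when $I=o(\log n)$. \qed

\section{Proof of Propositions}

\subsection{Proof of Proposition~\ref{prop:max}}

We have $\log M_k\le k\log(es^2/k)=k\log n+O(k)$. By Lemma~\ref{lem:H}, $H_\sigma\ge k\log n+\eta\sqrt k\log n-O_\PP(k)$. Both $k$ and $\log n$ are $o(\sqrt k\log n)$, so $L_\sigma/M_k\ge n^2$ with probability $1-o(1)$. \qed

\subsection{Proof of Proposition~\ref{prop:local}}

We have $Z_\sigma\ge1$, $\E_\sigma[L_\tau/L_\sigma]=1$ and $|\cB(\sigma)|\le(k+1)^D(s^2+1)^D\le n^{4D}$. So $\E_\sigma Z_\sigma\le n^{6D}$, and the first claim follows from Jensen's inequality.

\paragraph{Part (a).}
Realize $\cP_\sigma$ with independent standard normals $X_e,Y'_e$. Set $Y_{\sigma(e)}=\rho X_e+\sqrt{1-\rho^2}\,Y'_{\sigma(e)}$ for edges $e$ inside the domain of $\sigma$, and $Y_e=Y'_e$ on all other edges of $G_2$.

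For $\tau\in\cB(\sigma)$, the difference $H_\tau-H_\sigma$ is a signed sum of at most $3Dk$ terms $\log\ell$. Each term equals $I$ plus a quadratic form in at most three of the normals, and each normal occurs in at most four terms. The coefficients of these forms are $O(\rho)$, and their $\rho$-derivatives are $O(1)$. The mean of a term is $I$ for a correlated pair and $I-\rho^2/(1-\rho^2)$ for an independent pair. In both cases it is $O(\rho^2)$, with derivative $O(\rho)$.

The gradient of $\log Z_\sigma$ in the normals, and its derivative in $\rho$, are convex combinations of those of $H_\tau-H_\sigma$. Hence $\|\nabla\log Z_\sigma\|^2$ is at most $C\rho^2Dk$ times the largest squared normal. By (F2),
\[
\mathrm{Var}_\sigma(\log Z_\sigma)\le C\rho^2Dk\log n\le CD\log^2n .
\]
Next, $\partial_\rho(H_\tau-H_\sigma)$ is a quadratic polynomial with mean $O(Dk\rho)$. Its matrix has operator norm $O(1)$ and squared Frobenius norm $O(Dk)$. By (F3) and a union bound over $\cB(\sigma)$,
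\[
|\partial_\rho F|\le\E\max_{\tau\in\cB(\sigma)}|\partial_\rho(H_\tau-H_\sigma)|\le C\big(Dk\rho+D\sqrt{k\log n}+D\log n\big).
\]
Multiplying by $\rho$ and using $k\rho^2=O(\log n)$ proves (a).

\paragraph{Part (b).}
Keep $z$, $D$ and $\rho$ fixed. Let $f(j,m)$ be the value of $\E_\sigma\log Z_\sigma$ when $|\sigma|=j$ and each graph has $j+m\le s$ vertices. We claim that, for $j\sim\lambda$,
\begin{equation}\label{eq:step}
|f(j,m)-f(j,m-1)|\le\frac{CD\log n}{m}\quad(m\ge1),\qquad |f(j,m)-f(j-1,m)|\le\frac{CD\log n}{j}.
\end{equation}
Since $F(j,\rho)=f(j,s-j)$ and $|k-k_0|\le2R\varsigma$, this gives (b): if $k\ne k_0$, the total change is at most $CD\log n\,(\varsigma/\bar m+\varsigma/\lambda)\le CD\log n/\sqrt\lambda$.

To prove \eqref{eq:step}, delete a vertex $u$ of $G_1$ and a vertex $v$ of $G_2$. For the first bound both are unmatched in $\sigma$, and for the second $(u,v)\in\sigma$. Let $\cG$ be the sigma-field generated by the remaining weights. Let $\tau^-$ denote $\tau$ without the pairs that involve $u$ or $v$. Write $Z=Z_\sigma$, and let $Z^-$ be the sum $Z_{\sigma^-}$ formed in the smaller graphs. We must bound $|\E\log(Z/Z^-)|$.

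Let $Z'$ be the part of $Z$ from those $\tau$ that treat $u$ and $v$ as $\sigma$ does, that is, avoid both in the first case and contain $(u,v)$ in the second. These $\tau$ are in bijection with $\cB(\sigma^-)$. Since $L_\tau/L_\sigma=d\cP_\tau/d\cP_\sigma$, we have
\[
\E_\sigma[L_\tau/L_\sigma\mid\cG]=L_{\tau^-}/L_{\sigma^-}.
\]
The map $\tau\mapsto\tau^-$ sends $\cB(\sigma)$ into $\cB(\sigma^-)$ and is at most $(s+1)^2$-to-one. It changes the exponent of $z$ by at most $2$. Therefore
\[
\E[Z'\mid\cG]=Z^-,\qquad \E[Z\mid\cG]\le n^7Z^-.
\]
Each $\tau\in\cB(\sigma)$ uses at most $D$ unmatched vertices of each graph and omits at most $D$ pairs of $\sigma$. By symmetry, $\E[1-Z'/Z]$ is at most $2D/m$ in the first case and $D/j$ in the second.

For $r,T\ge0$ we have $\min(r,T)\le(1+T)(1-e^{-r})$. With $r=\log(Z/Z')$ this yields
\[
\log\frac Z{Z^-}\le(1+T)\Big(1-\frac{Z'}Z\Big)+\log\frac{Z'+e^{-T}Z}{Z^-}.
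\]
Take $T=8\log n$. By Jensen's inequality the last term has expectation at most $1/n$. This gives the required upper bounds on $\E\log(Z/Z^-)$.

For the lower bounds use $Z\ge Z'$. In the first case $Z'=Z^-$. In the second, $Z'/Z^-$ is a convex combination, with $\cG$-measurable weights, of variables $e^{S_\tau}$. Each $S_\tau$ is independent of $\cG$ and is a signed sum of at most $2D$ terms $\log\ell$ on edges at $u$ and $v$. By Jensen's inequality, $\E\log(Z'/Z^-)\ge-CD\rho^2\ge-CD\log n/j$. This proves \eqref{eq:step}.

\paragraph{Part (c).}
Here $1/z\sim\bar m^2/\lambda=n^\beta$. Let $|\sigma|=k_0$, fix a small $\eta>0$, and choose $\sigma'\subset\sigma$ with $\lfloor\eta k_0\rfloor$ pairs. For $p\in\sigma'$, let $T_p$ be the sum of $\log\ell$ over the edges joining $p$ to $\sigma\setminus\sigma'$. The $T_p$ are i.i.d., with mean $(2-2\eta+o(1))\log n$ and variance $(4-4\eta+o(1))\log n$. Call $p$ \emph{weak} if $T_p\le(\beta-4\eta)\log n$. Since $\log n=o(k_0)$, Lemma~\ref{lem:H} and (F4) show that $p$ is weak with probability
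\[
q=n^{-(2-\beta+2\eta)^2/(8-8\eta)+o(1)}.
\]
For $\eta$ small in terms of $\epsilon$, we have $n^{-\alpha-\epsilon/2}\le q\le n^{-\alpha}$.

Let $B$ be the number of weak pairs, and let $J$ consist of the first $\min(B,D)$ of them. The terms on edges inside $\sigma'$ are independent of $J$. Those that touch $J$ have total conditional mean at most $|J|\eta k_0I$. Keeping only $\tau=\sigma\setminus J$ in $Z_\sigma$ gives
\[
F(k_0,\rho)\ge\E|J|\,\big(\log(1/z)-(\beta-4\eta)\log n-\eta k_0I\big)\ge\eta\log n\;\E|J|.
\]
Finally, $\min(B,D)\ge B-B(B-1)/D$, and $B$ is binomial with $\E B\le D/2$. So $\E|J|\ge\frac12\E B=\frac12\lfloor\eta k_0\rfloor q$, which proves (c). \qed

\subsection{Proof of Proposition~\ref{prop:expand}}

By Proposition~\ref{prop:local}, $|F(k,\rho)-F(k_0,\rho_*)|\le CD\log n\,(\lambda^{-1/2}+w)=o(\Delta)$, and the variance of $\log Z_\sigma$ is $o(\Delta^2)$. With \eqref{eq:center} this gives
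\[
\log Z_\sigma=\binom\lambda2(I_0-I_*)+o_\PP(\Delta).
\]
Since $|k-\lambda|\log n=O(\Delta)$ and $\rho^2\binom k2\sim2\lambda\log n$,
\[
H_\sigma=\binom\lambda2I_*+x\Delta+2(k-\lambda)\log n+\sqrt{2\lambda\log n}\,\hat H_\sigma+o_\PP(\Delta).
\]
Lemma~\ref{lem:count} gives
\[
\log M_k=\binom\lambda2I_0-(k-\lambda)\log z+O(\log n).
\]
If $1-\gamma\ge1/\log n$, then $\log z\sim-\log n$. Otherwise $\varsigma\log n=O(\sqrt\lambda)=o(\Delta)$. In both cases $(k-\lambda)\log z=-(k-\lambda)\log n+o(\Delta)$. Combining the three displays proves \eqref{eq:expand}.

Given $K=k$, the variable $\hat H_{\sigma^*}$ is asymptotically standard normal, uniformly in typical $k$. If $\varsigma\to\infty$, so is $(K-\lambda)/\varsigma$, by (F1). If $\varsigma$ is bounded, then $\varsigma\log n=o(\Delta)$. Since $\varsigma^2\log^2n+2\lambda\log n\sim\Delta^2$, the claim about $G$ follows by passing to subsequences.

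By Lemma~\ref{lem:count}, $\cT_2\ge L_\sigma Z_\sigma/(CM_k)$. As $\log n=o(\Delta)$, we obtain $\cP(\cT_2\ge n^2)\ge\PP[x+G\ge\eta]-R^{-2}-o(1)$ for all fixed $\eta>0$ and $R\ge2$. This proves the last claim. \qed

\subsection{Proof of Proposition~\ref{prop:annulus}}

Let $\xi$ be the vector of all edge weights. By \eqref{eq:ell}, the sum of $\log\ell$ over a family of $N$ links is
\begin{equation}\label{eq:quad}
NI+\tfrac12\xi^\top\mathbf B\xi,\qquad \mathbf B=\frac{\rho\mathbf A-\rho^2\mathbf D}{1-\rho^2}.
\end{equation}
Here $\mathbf A$ and $\mathbf D$ are the adjacency and degree matrices of the family, counted with multiplicity. In this proof $O(\delta)$ has an absolute constant.

Let $D<j\le\delta k$ and $|\sigma\setminus\tau|=j$. Put $A=\sigma\cap\tau$, $S=H_\sigma-H_A$ and $S'=H_\tau-H_A$. Each of $S$ and $S'$ has $N=j(k-\frac{j+1}2)$ terms, and
\[
NI=(2+O(\delta)+o(1))\,j\log n,\qquad N\rho^2=(4+O(\delta)+o(1))\,j\log n .
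\]
Set $b=\beta+\epsilon$ and $\theta=(2+b)/4\in(\frac12,1)$.

\emph{Step 1: a lower bound on $S$.} Let $\mathcal A$ be the event that $H_\sigma-H_A\ge bj\log n$ for every $j\in(D,\delta k]$ and every $A\subset\sigma$ of size $k-j$. By Lemma~\ref{lem:H}, a given $A$ violates this with probability at most $n^{-j((2-b)^2/8-O(\delta)-o(1))}$. We have $(2-b)^2/8\ge\alpha-\epsilon/2$. Since $j>D$, we also have $\binom kj\le(ek/j)^j\le n^{j(\alpha-\epsilon+o(1))}$. So $\cP_\sigma(\mathcal A)\to1$ if $\delta$ is small.

\emph{Step 2: a fractional moment.} On $\mathcal A$,
\[
e^{\theta(S'-S)}\le e^{\theta S'-(1-\theta)S}\,n^{-jb^2/2},
\]
because $2\theta-1=b/2$. Under $\cQ$, the variable $L_A$ is independent of $(S,S')$. Hence $\E_\sigma e^{\theta S'-(1-\theta)S}=\E_\cQ e^{\theta(S+S')}$.

Apply \eqref{eq:quad} to the $2N$ links of $S+S'$. At most $j/2$ of the links of $S$ are repeated in $S'$, since each such link comes from a transposition of $g$. So $\|\mathbf B\|_{\rm op}=O(\rho)$ and
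\[
\operatorname{tr}\mathbf B=-4N\rho^2+O(N\rho^4),\qquad \operatorname{tr}\mathbf B^2=4N\rho^2+O(j\rho^2+N\rho^4).
\]
Expanding the determinant to second order,
\[
\log\E_\cQ e^{\theta(S+S')}=2\theta NI-\tfrac12\log\det(\mathrm{Id}-\theta\mathbf B)=-\theta(1-\theta)N\rho^2+O(j\rho^2+N\rho^3).
\]
Since $4\theta(1-\theta)=1-b^2/4$, we conclude that
\[
\E_\sigma\big[(L_\tau/L_\sigma)^\theta\one_{\mathcal A}\big]\le n^{-j(1+b^2/4-O(\delta)-o(1))}.
\]

\emph{Step 3: counting.} The number of $\tau\in\cS_k$ with $|\sigma\setminus\tau|=j$ is at most
\[
\binom kj\binom{s-k+j}j^2j!\le\Big(2e^2\Big[\frac{k^2}{j^2}\cdot\frac{(s-k)^2}k+k\Big]\Big)^j\le n^{j(1+\beta^2/4+o(1))}.
\]
Here we used $k/j\le2n^\alpha$, $(s-k)^2/k\le Cn^\beta$ and $2\alpha+\beta=1+\beta^2/4$.

Now $b^2\ge\beta^2+\epsilon^2$ and $(\sum_ix_i)^\theta\le\sum_ix_i^\theta$ for $x_i\ge0$. For $\delta$ small in terms of $\epsilon$, summing over the matchings in the proposition gives
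\[
\E_\sigma\Big[\Big(\sum_\tau L_\tau/L_\sigma\Big)^\theta\one_{\mathcal A}\Big]\le\sum_{j\ge1}n^{-j\epsilon^2/8}\to0 .
\]
Markov's inequality completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:far}}

By Lemma~\ref{lem:H}, each set $A$ in the definition of $\cF_\sigma$ violates its bound with probability at most $\exp(-k\log n/C)$. There are at most $2^k$ such sets, so $\cP_\sigma(\cF_\sigma)\to1$.

Let $A=\sigma\cap\tau$ and $a=|A|<(1-\delta)k$. Let $c$ be the number of cycles of $g$ with lengths in $[2,12]$.

\emph{Step 1: a bound for each $\tau$.} Let $\Gamma$ be the product of $(1-\rho^{2r})^{-1}$ over the edge orbits not inside $A$, where $r$ is the length of the orbit. At most $c$ of these orbits have length one. If an edge has an orbit of length at most $6$, then both its endpoints lie on cycles of $g$ of length at most $12$. There are at most $12c(a+12c)$ such edges not inside $A$. Hence
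\begin{equation}\label{eq:Gamma}
\log\Gamma\le C\big(c\rho^2+c(a+c)\rho^4+k^2\rho^{14}\big),\qquad k^2\rho^{14}=O(\log^7n/k^5)=o(1).
\end{equation}
In particular $\Gamma\le2\exp(c+C\rho^2I(a^2+c^2))$.

Retain from $\cF_\sigma$ only the constraint on $A$. Lemma~\ref{lem:links}(a) then gives $\E_\cQ[L_\sigma L_\tau\one_{\cF_\sigma}]\le\Gamma\psi(a)$, where
\[
\psi(a)=\begin{cases}e^{a^2I},&a<\delta k,\\ e^{(1+\delta/2)\binom a2I},&a\ge\delta k.\end{cases}
\]
The first case uses $\E_\cQ L_A^2=e^{2\binom a2I}$. The second uses $\E_\cQ[L_A^2\one\{L_A\le v\}]\le v$.

\emph{Step 2: large $a+c$ is negligible.} For $1\le t\le k$ put $Y(t)=nt/k\ge t$. Since $\mu\le2k/n$, we have $\mu^t/t!\le(6/Y(t))^t$. Also
\[
tI\le3(t/k)\log n\le1+6(t/k)\log Y(t),
\]
as one sees by separating the cases $t/k\le n^{-1/2}$ and $t/k>n^{-1/2}$. For large $n$, using $\delta\le1/24$, it follows that
\[
\frac{(3\mu)^c}{c!}e^{c+C\rho^2Ic^2}\le\Big(\frac{18e^2}{\sqrt c}\Big)^c\quad(c\ge1),\qquad
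\frac{\mu^a}{a!}\psi(a)e^{C\rho^2Ia^2}\le\Big(\frac{6e^2}{\sqrt a}\Big)^a\quad(1\le a<\delta k).
\]
For $\delta k\le a<(1-\delta)k$ we have $Y(a)\ge\delta n$ and $\psi(a)e^{C\rho^2Ia^2}\le n^{(1-\delta/2)a}$. In this range the second left-hand side is at most $(6n^{-\delta/2}/\delta)^a\le2^{-a}$.

These bounds are summable and do not depend on $n$. By Lemma~\ref{lem:links}(b), the matchings with $a+c>r_0$ contribute an amount that tends to $0$ as $r_0\to\infty$, uniformly for large $n$.

\emph{Step 3: bounded $a+c$.} Suppose $a+c\le r_0$, with $r_0$ fixed. By \eqref{eq:Gamma}, $\E_\cQ[L_\sigma L_\tau]=1+o(1)$. Let $\nu$ be the probability measure proportional to $L_\sigma L_\tau\,d\cQ$. It suffices to prove that, uniformly in $y$ and in such $\tau$,
\begin{equation}\label{eq:nu}
\nu(\hat H_\sigma\le y,\ \hat H_\tau\le y)\le\Phi(y)^2+o(1).
\end{equation}

Let $\mathbf B_\sigma$ and $\mathbf B_\tau$ be the matrices \eqref{eq:quad} for the $N=\binom k2$ links of $\sigma$ and of $\tau$. The measure $\nu$ is centered Gaussian with covariance $\Sigma=(\mathrm{Id}-\mathbf B_\sigma-\mathbf B_\tau)^{-1}$, and $\|\Sigma-\mathrm{Id}\|_{\rm op}=O(\rho)$. Fix $(u,v)\ne(0,0)$. Up to an additive constant, $uH_\sigma+vH_\tau$ is a quadratic form in a standard normal vector, with matrix
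\[
\tfrac12\Sigma^{1/2}(u\mathbf B_\sigma+v\mathbf B_\tau)\Sigma^{1/2}.
\]
The operator norm of this matrix is $O(\rho)$. The two matchings share at most $\binom a2+c=O(1)$ links, so the variance of the form is $(1+o(1))(u^2+v^2)N\rho^2$. Diagonalize the matrix and apply Lyapunov's theorem. This shows that under $\nu$ the centered pair $(\hat H_\sigma,\hat H_\tau)$ converges in law to two independent standard normals.

To obtain \eqref{eq:nu} it remains to check that both means are nonnegative. For this we show that $\E_\nu\log\ell\ge I$ on every link. On a path, the nodes form a stationary Gaussian Markov chain with correlation $\rho$, so the mean is exactly $I$. On a cycle with nodes $\xi_1,\dots,\xi_r$, the second form of \eqref{eq:ell} shows that the variables $\xi_{i+1}-\rho\xi_i$, with indices modulo $r$, are independent $N(0,1-\rho^2)$. Solving for $\xi_i$ gives $\mathrm{Var}_\nu(\xi_i)=(1+\rho^r)/(1-\rho^r)$. By \eqref{eq:ell} again, the mean on each link is $I+\frac12(\mathrm{Var}_\nu(\xi_i)-1)\ge I$.

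Letting $n\to\infty$ and then $r_0\to\infty$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:strong}}

Let $\mu=(k/s)^2$. We first show that
\begin{equation}\label{eq:small}
\max_{\emptyset\ne A\subseteq\sigma}(2\mu)^{|A|}L_A\to0\quad\text{in $\cP_\sigma$-probability}.
\end{equation}
In case (b), the logarithm of each of the finitely many terms is $t_{|A|}+O_\PP(1)$. This tends to $-\infty$, because $t_j/j$ is increasing in $j$.

In case (a), let $|A|=t$ and $j=k-t$. Then $\E_\sigma H_A\le(1-\eta/\sqrt k)(1-j/k)\,t\log n$. Lemma~\ref{lem:H} with $v=t\log n$ gives, for large $n$,
\[
\cP_\sigma\Big(H_A>\Big(1-\frac\eta{2\sqrt k}\Big)t\log n\Big)\le\exp\Big(-\frac{t\log n}{16}\Big(\frac\eta{\sqrt k}+\frac jk\Big)^2\Big).
\]
For $t\le k/2$ this is at most $n^{-t/64}$, and there are at most $k^t$ sets of size $t$. For $t>k/2$ it is at most $n^{-(\eta^2+2\eta j/\sqrt k)/32}$, and there are at most $k^j$ sets. Since $\sqrt k\log k=o(\log n)$, with probability $1-o(1)$ none of these events occurs. In that case
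\[
(2\mu)^tL_A\le\big((2k^2/\lambda)\,n^{-\eta/(2\sqrt k)}\big)^t
\]
for every nonempty $A$, and the base tends to $0$. This proves \eqref{eq:small}.

Choose $\eta_n\to0$ so that the event $\cE_\sigma$, on which the maximum in \eqref{eq:small} is at most $\eta_n$, has $\cP_\sigma$-probability $1-o(1)$. Let $\tilde L_k=M_k^{-1}\sum_\sigma L_\sigma\one_{\cE_\sigma}$, so that $\E_\cQ\tilde L_k\to1$. Pairs with empty core satisfy $\E_\cQ[L_\sigma L_\tau]=1$. By \eqref{eq:core} and Lemma~\ref{lem:links}(b),
\[
\E_\cQ\tilde L_k^2\le1+\sum_{t\ge1}\mu^t\,\eta_n(2\mu)^{-t}\le1+\eta_n .
\]
So $\tilde L_k\to1$ in $L^2(\cQ)$. Since $\E_\cQ|\bar L_k-\tilde L_k|=1-\E_\cQ\tilde L_k\to0$, the result follows. \qed

\section{Proof of Lemmas}

\subsection{Proof of Lemma~\ref{lem:H}}

For a correlated pair $(a,b)$, the variables $U=(a+b)/\sqrt{2(1+\rho)}$ and $V=(a-b)/\sqrt{2(1-\rho)}$ are independent standard normals. By \eqref{eq:ell}, $\log\ell(a,b)=I+\rho(U^2-V^2)/2$. This gives the law of $H$. For $|\theta|\le1$, Bernoulli's inequality yields
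\[
\E e^{\theta(H-NI)}=(1-\theta^2\rho^2)^{-N/2}\le(1-\rho^2)^{-\theta^2N/2}=e^{\theta^2NI}\le e^{\theta^2v}.
\]
Apply the Chernoff bound with $\theta=\pm x/(2v)$. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

The ratio $M_j/M_{j-1}=(s-j+1)^2/j$ decreases in $j$ and equals $1/z$ at $j=k_0$. This gives the first claim.

For the second, assume $k\ne k_0$. For $j$ between $k$ and $k_0$, the logarithm of the ratio differs from $\log(1/z)$ by $O(\varsigma/\lambda+\varsigma/\bar m)$. There are $O(\varsigma)$ such $j$, and $\varsigma^2(1/\lambda+1/\bar m)=O(1)$.

Finally, Stirling's formula and $s-\lambda=s(1-\gamma)$ give
\[
\log M_{k_0}=2s\log s-2(s-\lambda)\log(s-\lambda)-\lambda\log\lambda-\lambda+O(\log n)=\lambda(\log n+h(\gamma))+O(\log n).\qed
\]

\subsection{Proof of Lemma~\ref{lem:links}}

Each node meets at most one link from $\sigma$ and one from $\tau$, so the components are paths and alternating cycles. The component of $X_e$ is a cycle with $2r$ links exactly when $e$ has an orbit of length $r$ under $g$. This happens for some $r$ exactly when both endpoints of $e$ lie in the core. Different components involve disjoint sets of variables, which gives independence.

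Since $\ell(a,\cdot)$ has mean one under the standard normal law, a path can be integrated out from one end. On a cycle with $2r$ nodes, use \eqref{eq:ell} and change variables to $\xi_{i+1}-\rho\xi_i$. The Jacobian is $1-\rho^{2r}$, so the mean is $(1-\rho^{2r})^{-1}$. This proves (a).

A uniform $\tau\in\cS_k$ contains a given matching of size $t$ with probability $(k)_t/(s)_t^2$. There are $(k)_t$ ways to choose a core of size $t$ together with the action of $g$ on it. Since $(k)_t^2/(s)_t^2\le\mu^t$, the first bound in (b) follows.

Similarly, consider $a$ fixed points and $c_r$ cycles of length $r$ for $2\le r\le12$, covering $t$ vertices in all. They can be chosen in $(k)_t/(a!\prod_rc_r!\,r^{c_r})$ ways. Use $\mu^t\le\mu^{a+c}$, sum over $(c_r)$ with $\sum_rc_r=c$, and note that $\sum_{r=2}^{12}1/r<3$. This gives the second bound. \qed

\section{Auxiliary Results}\label{app:aux}

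\begin{itemize}
\item[(F1)] A hypergeometric variable is distributed as a sum of independent Bernoulli variables \cite{VM82}. Hence $(K-\lambda)/\varsigma$ is asymptotically standard normal whenever $\varsigma\to\infty$.
\item[(F2)] (Gaussian Poincar\'e inequality \cite{BLM13}.) If $\xi$ is a standard normal vector and $f$ is continuously differentiable, then $\mathrm{Var}f(\xi)\le\E\|\nabla f(\xi)\|^2$.
\item[(F3)] (Hanson--Wright inequality \cite{RV13}.) There is an absolute constant $C$ such that, for a standard normal vector $\xi$, a matrix $\mathbf B$ and $t>0$,
\[
\PP\big[|\xi^\top\mathbf B\xi-\operatorname{tr}\mathbf B|>C(\|\mathbf B\|_F\sqrt t+\|\mathbf B\|_{\rm op}\,t)\big]\le2e^{-t}.
\]
\item[(F4)] (Moderate deviations \cite[Theorem 3.7.1]{DZ98}.) Let $S_N$ be a sum of $N$ i.i.d.\ variables from a fixed law with mean $0$, variance $1$ and a moment generating function that is finite near $0$. If $x_N\to\infty$ and $x_N=o(\sqrt N)$, then $\log\PP[S_N\le-x_N\sqrt N]\sim-x_N^2/2$.
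\end{itemize}

\end{appendices}
\end{document}
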